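\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{fact}{Fact}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\FO}{\mathrm{FO}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\LQ}{\FO^2(\Q)}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\tc}{\mathrm{tc}}
\newcommand{\NEXP}{\textsc{NExpTime}}

\title{Inflated Ultraproducts and the Failure of\\ Lindstr\"om's Theorems for Two Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van Benthem, ten Cate and V\"a\"an\"anen proved that, over unary and binary relations, every compact extension of three-variable logic with the L\"owenheim--Skolem property is contained in first order logic. They left the two-variable case open. We show that two variables do not suffice. We define a generalised quantifier $\Q$ such that $\LQ$ is compact for sets of any cardinality, has the L\"owenheim--Skolem property, is invariant under potential isomorphisms and has a \NEXP-complete satisfiability problem, and yet is not contained in first order logic. The proof uses the ultraproducts method. Ultraproducts do not preserve $\Q$, but they can be enlarged to models in which {\L}o\'s's equivalence holds for all formulas.
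\end{abstract}

\section{Introduction}

Lindstr\"om's theorems \cite{lin69} single out first order logic $\FO$ among its extensions by properties such as compactness and the L\"owenheim--Skolem property. Van Benthem, ten Cate and V\"a\"an\"anen \cite{bcv} investigated how much of $\FO$ one has to assume for such a conclusion. They work with unary and binary relation symbols. Their abstract logics are invariant under isomorphisms and closed under Boolean connectives, renaming and relativisation. They prove that an abstract logic extending the three-variable fragment $\FO^3$ is contained in $\FO$ under each of the following hypotheses:
\begin{itemize}
\item[(L1)] it is compact and has the L\"owenheim--Skolem property;
\item[(L2)] it is compact and invariant under potential isomorphisms;
\item[(L3)] it has an effective syntax, a recursively enumerable set of validities and the L\"owenheim--Skolem property, and each sentence depends on finitely many symbols.
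\end{itemize}
When all symbols are unary, they obtain the same results for extensions of the two-variable fragment $\FO^2$. With binary symbols their proofs need a third variable to describe partial isomorphisms, and they leave the two-variable case open.

Later maximality results for fragments, such as those of Otto and Piro \cite{op} and H\"artter and Otto \cite{ho}, assume invariance under a game tailored to the fragment; see \cite{otto} for a recent survey. They do not tell us whether the classical hypotheses confine an extension of $\FO^2$ to $\FO$. Nor do the known examples. Shelah's cofinality logic \cite{shelah} is compact but lacks the L\"owenheim--Skolem property. The closest example that we know, given in \cite{bcv}, adds to basic modal logic an operator for `infinitely many reflexive successors'. This device is unavailable above $\FO^2$, which can name elements by unary predicates and thereby force a definable set to be infinite.

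We settle the question negatively. There is a single quantifier $\Q$, definable in ZFC, such that \emph{$\LQ$ satisfies \textup{(L1)}, \textup{(L2)} and \textup{(L3)} together and is not contained in $\FO$}. Hence the number three is optimal in all three theorems.

Our presentation follows Diaconescu's work on stratified institutions \cite{dia}. There models carry states, connectives are described by their action on states, and compactness follows from a {\L}o\'s theorem proved one connective at a time. For two-variable logic the states are pairs of elements and the ordinary quantifiers are modalities. We too obtain compactness from ultraproducts, with one extra step. The ultraproduct gives the wrong values to $\Q$-formulas, so we \emph{inflate} it, replacing elements by large sets whose internal structure records the right values. The inflated model is tied to the old one by a map of states which is not induced by any map of elements. This works because no state contains three elements.

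Two other ingredients are classical. Duplicating elements whose type is realised more than once is a familiar technique for $\FO^2$ \cite{mortimer,gkv}, and modules go back to Gallai \cite{gallai}.

\subsection*{Summary and Contributions.}

\begin{enumerate}
\item We present two-variable logics with a generalised quantifier as stratified institutions.
\item We define $\Q$, a property of tournaments that is insensitive to finite changes. We show that it is not first order and that it is invariant under potential isomorphisms.
\item We introduce quasi-models, in which $\Q$-formulas have stipulated truth values. We prove that three simple conditions suffice for inflating a quasi-model to a real model. This is the core of the paper.
\item We obtain such quasi-models from ultraproducts. It follows that each finitely satisfiable set of at most $\kappa$ formulas, with $\kappa$ infinite, has a model of cardinality at most $\kappa$.
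\item We show that satisfiability in $\LQ$ is \NEXP-complete, as it is in $\FO^2$.
\end{enumerate}

\section{Set theoretic and institution theoretic preliminaries}

We work in ZFC. Ordered pairs are Kuratowski pairs, $\tc$ denotes transitive closure, and the rank of a set is its von Neumann rank. For a binary relation $E$ and a set $F$, we let $E-F$ consist of the pairs in $E$ that have both coordinates outside $F$. Relations $E$ and $E'$ are \emph{almost equal} when $E-F=E'-F$ for some finite $F$. We use {\L}o\'s's theorem, saturated extensions and the downward L\"owenheim--Skolem theorem for $\FO$ as in \cite{ck}.

A \emph{stratified institution} \cite{ad,dia} provides, for each signature, formulas and models, a set $\sem{M}$ of \emph{states} for each model $M$, and a satisfaction relation $M\models^w\varphi$ for $w\in\sem{M}$. Satisfaction is invariant under change of signature. The functoriality axioms can be found in \cite{dia} and play no role in our proofs. The associated \emph{local institution} has as models the \emph{pointed models} $(M,w)$ with $w\in\sem{M}$.

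\begin{definition}[{\L}o\'s model]
Let $(M_i,w_i)_{i\in I}$ be pointed $\Sigma$-models and $U$ an ultrafilter on $I$. A \emph{{\L}o\'s model} for these data is a pointed $\Sigma$-model $(M,w)$ such that, for each $\Sigma$-formula $\varphi$,
\[
M\models^w\varphi \quad\text{if and only if}\quad \{i\mid M_i\models^{w_i}\varphi\}\in U.
\]
\end{definition}

In the examples of \cite{dia} the ultraproduct itself is a {\L}o\'s model. For compactness any {\L}o\'s model will do.

\begin{fact}\label{los-fact}
Let $\Gamma$ be a finitely satisfiable set of formulas. For each finite $i\subseteq\Gamma$ choose a pointed model $(M_i,w_i)$ of $i$, and let $U$ be an ultrafilter containing all sets $\{i\mid\varphi\in i\}$ with $\varphi\in\Gamma$. Then each {\L}o\'s model for these data satisfies $\Gamma$.
\end{fact}

\begin{example}[Two-variable logic with a quantifier]\label{logic-ex}
Let $\Q$ be a class of binary relations closed under isomorphism. The signatures of $\LQ$ are sets of unary and binary relation symbols, and its models are the usual structures. Its formulas are given by the grammar
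\[
\varphi ::= \top \mid P(u) \mid R(u,u') \mid u=u' \mid \neg\varphi \mid \varphi\wedge\varphi \mid \exists u\,\varphi \mid \Q xy\,\varphi ,
\]
where $u,u'\in\{x,y\}$. We put $\sem{M}=M\times M$, and read the state $(a,b)$ as the valuation $x\mapsto a$, $y\mapsto b$. Each formula thus defines a binary relation $\varphi^M=\{w\mid M\models^w\varphi\}$. The new clause is that of a Lindstr\"om quantifier \cite{lin66}:
\[
M\models^w \Q xy\,\varphi \quad\text{if and only if}\quad \varphi^M\in\Q .
\]
In the terminology of \cite{dia}, $\exists y$ and $\exists x$ are the possibilities along the relations `same first coordinate' and `same second coordinate'. The truth of $\Q xy\,\varphi$ does not depend on the state. We reserve the word \emph{sentence} for formulas without free variables.

The sentences of $\LQ$ form an abstract logic in the sense of \cite{bcv}. Invariance under isomorphisms and closure under Boolean connectives and renaming are clear. Relativisation to $P$ is defined as usual, with the clause $(\Q xy\,\varphi)^P=\Q xy\,(P(x)\wedge P(y)\wedge\varphi^P)$. All these operations are computable, and each formula contains finitely many symbols.
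\end{example}

\section{A quantifier on tournaments}

This section has three parts:
\begin{enumerate}
\item We introduce blocks, which are recognisable pieces of a tournament, each labelled by a set.
\item We define $\Q$ and compute it on inflated tournaments.
\item We compare $\Q$ with first order and with infinitary logic.
\end{enumerate}

\subsection{Modules and blocks}

The \emph{vertices} of a relation $E$ are the elements of $V(E)=\{a\mid (a,a)\in E\}$. We call $E$ a \emph{tournament} when $E\subseteq V(E)^2$ and, for distinct vertices $a,b$, exactly one of $(a,b)$ and $(b,a)$ lies in $E$. We write $a\to b$ when $a\neq b$ and $(a,b)\in E$. The restriction of a tournament to any set is a tournament.

A vertex $z$ \emph{splits} a set $C$ of vertices when $p\to z\to q$ for some $p,q\in C$. A \emph{module} is a set of vertices that no outside vertex splits. All arrows between two disjoint nonempty modules $B,B'$ have the same direction, and we write $B\to B'$ when they go from $B$ to $B'$. A tournament is \emph{prime} when it has at least three vertices and its only module with more than one element is the whole vertex set. A \emph{prime module} is a module that induces a prime tournament.

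\begin{lemma}\label{module-lem}
If a prime module $B$ meets a module $C$ with at least two elements, then $B\subseteq C$. In particular, distinct prime modules are disjoint.
\end{lemma}

\begin{proof}
The set $B\cap C$ is a module of the tournament induced on $B$. If it is not $B$, then it is a singleton $\{b\}$, and we may pick $c\in C\setminus B$. Let $b'\in B\setminus\{b\}$. Since $b'\notin C$, we have $b\to b'$ iff $c\to b'$. Since $c\notin B$, we have $c\to b'$ iff $c\to b$. So the direction of the arrow between $b$ and $b'$ does not depend on $b'$. Then $B\setminus\{b\}$ is a module of $B$, which contradicts primality.
\end{proof}

\begin{definition}[The tournament of a word]
A \emph{word} is a function $s\colon\lambda\to\{0,1\}$, where $\lambda$ is an infinite ordinal and $s(0)=0$. The vertices of the tournament $T(s)$ are those of the \emph{chain} $\lambda\times\omega$ together with an \emph{apex} $v$. On the chain the arrows follow the lexicographic order. We put $v\to(\alpha,n)$ when $n+s(\alpha)$ is even, and $(\alpha,n)\to v$ otherwise.
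\end{definition}

\begin{lemma}\label{word-lem}
Let $T$ be isomorphic to $T(s)$ or to its converse.
\begin{enumerate}
\item $T$ is prime.
\item $T$ has $3$-cycles, and the apex is the only vertex that lies on all of them.
\item The isomorphism type of $T$ determines $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Modules and $3$-cycles are unaffected by passing to the converse, so for 1.\ and 2.\ we take $T=T(s)$.

1. Let $C$ be a module with at least two elements. Its intersection with the chain is nonempty and convex. If this intersection has two elements, then it has two consecutive ones, which $v$ splits. So $v\in C$ in every case. Let $c\in C$ lie on the chain. If $(0,0)\notin C$, then $v\to(0,0)\to c$, which is impossible. Hence $C$ meets the chain in an initial segment. If this segment is proper, then its complement contains two consecutive elements. One of them, $d$, satisfies $c\to d\to v$, which is again impossible.

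2. The chain has no cycles, and $v\to(0,2n)\to(0,2n+1)\to v$ for every $n$.

3. By 2.\ the apex is determined. The remaining vertices form a linear order, which has a first element for $T(s)$ and none for its converse. So the orientation is determined too. The well-ordered chain and its arrows to the apex now determine $\lambda$ and $s$.
\end{proof}

Words code sets in the usual way. Let $g$ be G\"odel's pairing function on the ordinals. A word $s$ determines the relation $\{(\alpha,\beta)\mid s(1+g(\alpha,\beta))=1\}$. Suppose that this relation, on its field, is isomorphic to the membership relation on $\tc(\{\ell\})$ for a nonempty set $\ell$. By Mostowski's theorem $\ell$ is unique, and we call it the \emph{label} of $s$. Since $g$ maps $\kappa\times\kappa$ onto $\kappa$ for each infinite cardinal $\kappa$ (see \cite{jech}), we have the following.

\begin{fact}\label{label-fact}
The label of a word of length less than $\kappa^+$ has rank less than $\kappa^+$. Each nonempty set $\ell$ with $|\tc(\{\ell\})|\le\kappa$ is the label of a word of length $\kappa$.
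\end{fact}

\begin{definition}[Block]
A \emph{block} of a tournament is a module that induces a copy of $T(s)$ or of its converse, for some word $s$ that has a label. This label is the \emph{label of the block}.
\end{definition}

By Lemmas \ref{module-lem} and \ref{word-lem}, the label of a block is well defined and distinct blocks of a tournament are disjoint.

\subsection{The quantifier}

The idea is that the labels of greatest rank have the form $\langle a,t\rangle$, where $a$ is a name and $t$ is a table of relations. The arrows between the blocks spell out a relation on the names, and $\Q$ looks this relation up in the table.

\begin{definition}[The quantifier $\Q$]\label{q-dfn}
For a tournament $E$, let $D(E)$ be the set of pairs $(\ell,\ell')$ with the following property. There are a finite set $F$ and pairwise distinct blocks $B_0,B'_0,B_1,B'_1,\dots$ of $E-F$ such that, for each $n<\omega$, $B_n$ has label $\ell$, $B'_n$ has label $\ell'$, and $B_n\to B'_n$.

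If the field of $D(E)$ has members of greatest rank, let $D^*(E)$ be the restriction of $D(E)$ to these members. Otherwise let $D^*(E)$ be empty. For a relation $r$ and a set $t$, write
\[
r^t=\{(\langle a,t\rangle,\langle b,t\rangle)\mid (a,b)\in r\}.
\]
We put $E\in\Q$ when $E$ is a tournament and $D^*(E)=r^t$ for some set $t$ and some nonempty relation $r\in t$.
\end{definition}

The class $\Q$ is closed under isomorphism and is fixed from now on. Note that a nonempty $r^t$ determines both $r$ and $t$.

\begin{lemma}\label{finite-lem}
Each member of $\Q$ is an infinite tournament. If $E$ and $E'$ are almost equal tournaments, then $E\in\Q$ if and only if $E'\in\Q$.
\end{lemma}

\begin{proof}
The first claim holds because blocks are infinite. Let $E-F_0=E'-F_0$ with $F_0$ finite, and suppose that a sequence of blocks of $E-F$ witnesses $(\ell,\ell')\in D(E)$. These blocks are disjoint, so all but finitely many of them avoid $F_0$. Those that do are blocks of $E-(F\cup F_0)=E'-(F\cup F_0)$. Hence $D(E)\subseteq D(E')$, and by symmetry $D(E)=D(E')$.
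\end{proof}

\begin{definition}[Inflation of a tournament]
Let $E$ be a tournament and $(\ell_a)_{a\in Y}$ a family of sets, with $Y\subseteq V(E)$. A tournament $E'$ is an \emph{inflation of $E$ along $(\ell_a)_{a\in Y}$} when there is a surjection $\pi\colon V(E')\to V(E)$ such that
\begin{itemize}
\item[--] if $\pi c\neq\pi d$, then $c\to d$ iff $\pi c\to\pi d$;
\item[--] the fibre over each $a\notin Y$ is a singleton; and
\item[--] the fibre over each $a\in Y$ is a union of infinitely many blocks of $E'$ with label $\ell_a$.
\end{itemize}
We call the blocks in the last item the \emph{main blocks}.
\end{definition}

\begin{proposition}\label{read-prop}
Let $E'$ be an inflation of $E$ along $(\ell_a)_{a\in Y}$, with $Y\neq\emptyset$. Assume that the $\ell_a$ are pairwise distinct and have a common rank $\gamma$. Assume also that, for each finite $F$, all labels of blocks of $E-F$ have rank less than $\gamma$. Then
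\[
D^*(E')=\{(\ell_a,\ell_b)\mid (a,b)\in E\cap Y^2\}.
\]
\end{proposition}

\begin{proof}
Fix a finite $F$ and let $B$ be a block of $E'-F$.

Suppose that $B$ meets a main block $C$. The set $C\setminus F$ is an infinite module of $E'-F$, so $B\subseteq C$ by Lemma \ref{module-lem}. If $C$ avoids $F$, then $C$ is itself a block of $E'-F$, and so $B=C$. Otherwise $B$ still contains the apex of $C$, since it contains a $3$-cycle. So each of the finitely many main blocks that meet $F$ contains at most one block of $E'-F$.

Suppose that $B$ meets no main block. Then $\pi$ maps $B$ isomorphically onto a subset of $V(E)\setminus Y$. Let $F_0=\pi(F\cap V(E'))\setminus Y$. The set $\pi(B)$ avoids $F_0$, and each vertex of $E-F_0$ has a preimage outside $F$. Hence $\pi(B)$ is a block of $E-F_0$, and the label of $B$ has rank less than $\gamma$.

Thus, with finitely many exceptions, each block of $E'-F$ is main or has a label of rank less than $\gamma$. It follows that each member of the field of $D(E')$ is some $\ell_a$ or has rank less than $\gamma$. It also follows that $(\ell_a,\ell_b)\in D(E')$ requires an arrow from a main block over $a$ to a main block over $b$, so that $a=b$ or $a\to b$.

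Conversely, if $a\to b$ in $Y$, then the main blocks over $a$ and $b$ witness $(\ell_a,\ell_b)\in D(E')$. Pairing off the main blocks over $a$ witnesses $(\ell_a,\ell_a)\in D(E')$.
\end{proof}

\subsection{Comparison with first order and infinitary logic}

\begin{proposition}\label{nonfo-prop}
The class of models of $\Q xy\,R(x,y)$ is not closed under elementary equivalence.
\end{proposition}

\begin{proof}
Let $r=\{(0,0)\}$ and $t=\{r\}$, and let $s$ be a word with label $\langle0,t\rangle$. Let $E$ consist of $\omega$ disjoint copies of $T(s)$, with all arrows going from earlier copies to later ones. This is an inflation of the one-vertex tournament $r$. By Prop.~\ref{read-prop} we have $D^*(E)=r^t$, so $E\in\Q$.

Let $E'$ be an $\omega_1$-saturated elementary extension of $E$. Suppose that $B$ is a block of $E'-F$, with $F$ finite. By symmetry we may identify $B$ with some $T(s')$, with apex $v$. The conditions
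\[
(0,n)\to z \quad (n<\omega),\qquad z\to(1,0),\qquad z\notin F\cup\{v\}
\]
are finitely satisfiable, so some vertex $z$ satisfies them all. No element of the chain does, hence $z\notin B$. But $z$ splits $B$, a contradiction. So $D(E')$ is empty and $E'\notin\Q$.
\end{proof}

A \emph{potential isomorphism} is a nonempty family of finite partial isomorphisms with the back and forth properties. By Karp's theorem \cite{karp}, potentially isomorphic structures satisfy the same sentences of $L_{\infty\omega}$.

\begin{proposition}\label{karp-prop}
The sentences of $\LQ$ are invariant under potential isomorphisms.
\end{proposition}

\begin{proof}
We first show that $D(E)=D(E')$ for potentially isomorphic structures $(M,E)$ and $(M',E')$ in which $E$ and $E'$ are tournaments.

The least module of $E-F$ containing distinct vertices $u,u'$ is the union of the sets $X_n$, where $X_0=\{u,u'\}$ and $X_{n+1}$ adds to $X_n$ the vertices of $E-F$ that split $X_n$. It is therefore defined, uniformly in $u$, $u'$ and an enumeration of the finite set $F$, by a formula of $L_{\infty\omega}$. By Lemma \ref{module-lem} each block of $E-F$ arises in this way.

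Each position in a well-order is definable in $L_{\infty\omega}$. So $T(s)$ is characterised up to isomorphism by a sentence of $L_{\infty\omega}$, and so is its converse. Only a set of words $s$ have $|T(s)|\le|M|+|M'|$. Hence one formula expresses in both structures that $u$ and $u'$ generate a block of $E-F$ with a given label.

Finally, $(\ell,\ell')\in D(E)$ holds iff there is a finite $F$ such that, for each $k<\omega$, there are $2k$ distinct blocks $B_n,B'_n$ ($n<k$) as in Dfn.~\ref{q-dfn}. Indeed, such arbitrarily long sequences allow us to choose an infinite one a pair at a time. This condition is expressible in $L_{\infty\omega}$, so Karp's theorem gives $D(E)=D(E')$.

Now take a potential isomorphism between $\Sigma$-models $M$ and $M'$. We show by induction on $\varphi$ that its members preserve $\varphi$ at all states within their domains. Only the case of $\Q xy\,\varphi$ is new. By the induction hypothesis $(M,\varphi^M)$ and $(M',\varphi^{M'})$ are potentially isomorphic. So either neither relation is a tournament, or both are and they have the same $D$.
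\end{proof}

\section{Quasi-models and their inflations}

We first define quasi-models and the conditions under which they can be repaired. Then we construct the repaired model, and prove a preservation result for each way of forming formulas.

\subsection{Coherent quasi-models}

Let $\Phi$ be a set of $\Sigma$-formulas closed under subformulas. A \emph{matrix} of $\Phi$ is a formula $\varepsilon$ such that $\Q xy\,\varepsilon\in\Phi$.

\begin{definition}[Quasi-model]
A \emph{quasi-model} for $\Phi$ is a pair $(N,J)$, where $N$ is a $\Sigma$-model and $J$ is a set of matrices of $\Phi$. For $\varphi\in\Phi$, the $\FO^2$ formula $\varphi^J$ is obtained by replacing each maximal subformula of the form $\Q xy\,\varepsilon$ by $\top$ if $\varepsilon\in J$, and by $\neg\top$ otherwise. The \emph{type} of $a\in N$ is
\[
\tp(a)=\{\varphi\in\Phi\mid N\models^{(a,a)}\varphi^J\}.
\]
An element is a \emph{king} when no other element has its type. We write $Y$ for the set of non-kings. For a matrix $\varepsilon$ we write $E_\varepsilon$ for the relation defined by $\varepsilon^J$ in $N$, and we put $r_\varepsilon=E_\varepsilon\cap Y^2$.
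\end{definition}

\begin{definition}[Coherence]
The quasi-model $(N,J)$ is \emph{coherent} when, for all matrices $\varepsilon$ and $\delta$,
\begin{itemize}
\item[(C1)] if $\varepsilon\in J$, then $E_\varepsilon$ is a tournament and $r_\varepsilon\neq\emptyset$;
\item[(C2)] if $\varepsilon\in J$, $\delta\notin J$ and $E_\delta$ is a tournament, then $r_\delta\neq r_\varepsilon$; and
\item[(C3)] if $E_\delta$ is an infinite tournament, then $r_\delta\neq\emptyset$.
\end{itemize}
\end{definition}

\subsection{The inflated model}

Fix a coherent quasi-model $(N,J)$ and an infinite cardinal $\kappa\ge|N|,|\Phi|$. We may assume that the elements of $N$ are ordinals below $\kappa$.

Consider the blocks of the tournaments $E_\varepsilon-F$, where $\varepsilon$ ranges over the matrices for which $E_\varepsilon$ is a tournament and $F$ over the finite subsets of $N$. There are at most $\kappa$ such blocks, since the blocks of each tournament are disjoint. By Fact \ref{label-fact} there is an ordinal $\theta$, with $\kappa\le\theta<\kappa^+$, that exceeds the ranks of all their labels. We put
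\[
t=\{r_\varepsilon\mid\varepsilon\in J\}\cup\{\theta\},\qquad
\ell_a=\langle a,t\rangle\quad(a\in Y).
\]
The sets $\ell_a$ are pairwise distinct and have the common rank $\mathrm{rank}(t)+2>\theta$. The ordinal $\theta$ is not a relation, because it contains $\emptyset$. So the relations in $t$ are exactly the $r_\varepsilon$ with $\varepsilon\in J$.

For each $a\in Y$ we choose
\begin{itemize}
\item[--] an element $a^+\neq a$ of $N$ with $\tp(a^+)=\tp(a)$; and
\item[--] a word $s_a$ of length $\kappa$ with label $\ell_a$, which exists by Fact \ref{label-fact}.
\end{itemize}
Let $G_a$ be the tournament consisting of $\omega$ disjoint copies of $T(s_a)$, with all arrows going from earlier copies to later ones.

\begin{definition}[Inflated model]
The carrier of $N'$ is the disjoint union of the set of kings and the sets $V(G_a)$, $a\in Y$. The map $\pi\colon N'\to N$ fixes the kings and sends $V(G_a)$ to $a$. The \emph{state map} $\rho\colon\sem{N'}\to\sem{N}$ is given by
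\[
\rho(c,d)=
\begin{cases}
(\pi c,\pi d) & \text{if } c=d \text{ or } \pi c\neq\pi d,\\
(a,a^+) & \text{if } c\to d \text{ in } G_a,\\
(a^+,a) & \text{if } d\to c \text{ in } G_a.
\end{cases}
\]
The symbols are interpreted by $P^{N'}=\pi^{-1}(P^N)$ and $R^{N'}=\rho^{-1}(R^N)$.
\end{definition}

\begin{fact}\label{rho-fact}
The model $N'$ has cardinality at most $\kappa$ and $\rho$ is surjective. Moreover:
\begin{enumerate}
\item $\rho(d,c)$ is $\rho(c,d)$ with its coordinates exchanged;
\item the coordinates of $\rho(c,d)$ are equal if and only if $c=d$; and
\item the coordinates of $\rho(c,d)$ have the types of $\pi c$ and $\pi d$, respectively.
\end{enumerate}
\end{fact}

\subsection{Preservation by inflation}

We say that $\varphi\in\Phi$ is \emph{preserved} when, for each $w\in\sem{N'}$,
\[
N'\models^w\varphi\quad\text{if and only if}\quad N\models^{\rho(w)}\varphi^J .
\]

\begin{proposition}\label{basic-prop}
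Among the formulas of $\Phi$,
\begin{enumerate}
\item the atomic ones are preserved; and
\item the preserved ones are closed under $\neg$, $\wedge$, $\exists x$ and $\exists y$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. For $\top$ there is nothing to prove. For $R(x,y)$ we use the definition of $R^{N'}$, for $R(y,x)$ also Fact \ref{rho-fact}(1), and for equations Fact \ref{rho-fact}(2). An atom $\varphi$ whose only variable is $x$ holds at $(c,d)$ iff $\varphi\in\tp(\pi c)$. By Fact \ref{rho-fact}(3) this means that it holds at $\rho(c,d)$. The same argument applies to $y$.

2. The Boolean cases are immediate. Let $\varphi$ be preserved and $\exists y\,\varphi\in\Phi$. The formula $\exists y\,\varphi^J$ holds at a state of $N$ iff $\exists y\,\varphi$ belongs to the type of the first coordinate. By Fact \ref{rho-fact}(3), we therefore have to prove for each $c\in N'$ that
\[
N'\models^{(c,d)}\varphi\ \text{ for some } d
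\quad\text{if and only if}\quad
\exists y\,\varphi\in\tp(\pi c).
\]
If $\varphi$ holds at $(c,d)$, then $\varphi^J$ holds at $\rho(c,d)$. So $\exists y\,\varphi$ belongs to the type of the first coordinate of $\rho(c,d)$, which is $\tp(\pi c)$.

Conversely, let $\varphi^J$ hold at $(\pi c,b)$. Take $d=c$ if $b=\pi c$, and any $d\in\pi^{-1}(b)$ otherwise. Then $\rho(c,d)=(\pi c,b)$, so $\varphi$ holds at $(c,d)$. The case of $\exists x$ is symmetric.
\end{proof}

\begin{proposition}\label{q-prop}
If a matrix $\varepsilon$ is preserved, then so is $\Q xy\,\varepsilon$.
\end{proposition}

\begin{proof}
Let $E=E_\varepsilon$. By hypothesis $\varepsilon$ defines in $N'$ the relation $E'=\rho^{-1}(E)$. We have to prove that $E'\in\Q$ if and only if $\varepsilon\in J$.

Suppose first that $E$ is not a tournament. Then $\varepsilon\notin J$ by (C1). The restriction of $E'$ to a set with one element in each fibre of $\pi$ is isomorphic to $E$. So $E'$ is not a tournament, and $E'\notin\Q$.

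From now on let $E$ be a tournament. Whether an element is a vertex of $E$ depends only on its type. By Fact \ref{rho-fact}, $E'$ is therefore a tournament with vertex set $\pi^{-1}(V(E))$.

Suppose that $r_\varepsilon=\emptyset$. Then $\varepsilon\notin J$ by (C1), and $E$ is finite by (C3). All vertices of $E$ are kings, so $E'=E$. By Lemma \ref{finite-lem}, $E'\notin\Q$.

Suppose finally that $r_\varepsilon\neq\emptyset$, so that $Y\cap V(E)\neq\emptyset$. For $a\in Y\cap V(E)$, the element $a^+$ is also a vertex of $E$. On the fibre over $a$, the relation $E'$ is $G_a$ if $a\to a^+$ in $E$, and it is the converse of $G_a$ if $a^+\to a$. In both cases each of the $\omega$ copies of $T(s_a)$ is a block of $E'$ with label $\ell_a$. Hence $E'$ is an inflation of $E$ along $(\ell_a)_{a\in Y\cap V(E)}$. By the choice of $\theta$, Prop.~\ref{read-prop} applies and gives $D^*(E')=(r_\varepsilon)^t$. Thus
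\[
\begin{array}{rll}
E'\in\Q & \text{iff}\quad r_\varepsilon\in t & \text{(by Dfn.~\ref{q-dfn})}\\
 & \text{iff}\quad r_\varepsilon=r_\delta \text{ for some } \delta\in J & \text{(by the definition of } t)\\
 & \text{iff}\quad \varepsilon\in J & \text{(by (C2))}.
\end{array}
\]
\end{proof}

Induction on formulas and the surjectivity of $\rho$ now give the following.

\begin{corollary}\label{real-cor}
Let $(N,J)$ be a coherent quasi-model for $\Phi$, let $w\in\sem{N}$, and let $\kappa\ge|N|,|\Phi|$ be infinite. There is a pointed model $(N',w')$ of cardinality at most $\kappa$ such that, for each $\varphi\in\Phi$,
\[
N'\models^{w'}\varphi\quad\text{if and only if}\quad N\models^w\varphi^J .
\]
\end{corollary}

\section{Ultraproducts, compactness and decidability}

We apply Cor.~\ref{real-cor} twice:
\begin{enumerate}
\item to the set of all formulas, with a quasi-model derived from an ultraproduct; and
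\item to the subformulas of a single sentence, where coherence is expressible in $\FO^2$.
\end{enumerate}
We then collect the results.

\subsection{A {\L}o\'s theorem for $\LQ$}

\begin{proposition}\label{los-prop}
Let $\kappa=|\Sigma|+\aleph_0$. Each family $(M_i,w_i)_{i\in I}$ of pointed $\Sigma$-models has, for each ultrafilter $U$ on $I$, a {\L}o\'s model in $\LQ$ of cardinality at most $\kappa$.
\end{proposition}

\begin{proof}
We say `most $i$' for `all $i$ in some member of $U$'. Let $\Phi$ be the set of all $\Sigma$-formulas, so that $|\Phi|=\kappa$ and every formula is a matrix. Let
\[
J=\{\varepsilon\mid \varepsilon^{M_i}\in\Q\ \text{ for most } i\}.
\]
A formula $\varphi$ has finitely many subformulas. Hence
\begin{equation}\label{most-eq}
\varphi \text{ and } \varphi^J \text{ define the same relation in } M_i, \text{ for most } i.
\end{equation}
Let $N^*$ be a $\kappa^+$-saturated elementary extension of the ultraproduct $\prod_U M_i$, and let $w$ be the state determined by $(w_i)_{i\in I}$. By \eqref{most-eq} and {\L}o\'s's theorem,
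\begin{equation}\label{los-eq}
N^*\models^w\varphi^J\quad\text{if and only if}\quad M_i\models^{w_i}\varphi \text{ for most } i.
\end{equation}

The quasi-model $(N^*,J)$ has at most $\kappa$ kings. Indeed, types are closed under conjunction and contain each formula or its negation. So, by saturation, each king is the only element whose type contains a certain formula.

Suppose that $\varepsilon^J$ and $\delta^J$ define relations in $N^*$ that are not almost equal. Then their symmetric difference contains pairs avoiding any given finite set of kings. By saturation it contains a pair of non-kings. For all such $\varepsilon,\delta$ we choose one such pair and, for each of its coordinates, another element of the same type. Let $N$ be an elementary substructure of $N^*$, of cardinality at most $\kappa$, that contains the chosen elements and the coordinates of $w$.

The coordinates of the chosen pairs are still non-kings in $(N,J)$. So in this quasi-model
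\begin{equation}\label{almost-eq}
r_\varepsilon=r_\delta\quad\text{implies that}\quad E_\varepsilon \text{ and } E_\delta \text{ are almost equal}.
\end{equation}
Moreover, by \eqref{most-eq} and {\L}o\'s's theorem, a first order statement about $E_\varepsilon$ and $E_\delta$ holds in $N$ iff it holds of $\varepsilon^{M_i}$ and $\delta^{M_i}$ for most $i$. We check that $(N,J)$ is coherent.

(C3) An infinite tournament is not almost equal to the empty relation. So it suffices to apply \eqref{almost-eq} with $\neg\top$ as one of the two formulas.

(C1) Let $\varepsilon\in J$. By Lemma \ref{finite-lem}, $\varepsilon^{M_i}$ is an infinite tournament for most $i$. Hence $E_\varepsilon$ is an infinite tournament, and $r_\varepsilon\neq\emptyset$ by (C3).

(C2) Let $\varepsilon\in J$, let $E_\delta$ be a tournament and suppose that $r_\delta=r_\varepsilon$. By \eqref{almost-eq} there is $m<\omega$ such that $E_\varepsilon$ and $E_\delta$ are tournaments which coincide after deleting at most $m$ elements. This is a first order statement, so it holds of $\varepsilon^{M_i}$ and $\delta^{M_i}$ for most $i$. By Lemma \ref{finite-lem}, $\delta^{M_i}\in\Q$ for most $i$. Thus $\delta\in J$.

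Now Cor.~\ref{real-cor} provides a pointed model $(N',w')$ of cardinality at most $\kappa$. It is a {\L}o\'s model by \eqref{los-eq} and because $N$ is an elementary substructure of $N^*$.
\end{proof}

\begin{corollary}\label{compact-cor}
For each infinite cardinal $\kappa$, each finitely satisfiable set of at most $\kappa$ formulas of $\LQ$ has a pointed model of cardinality at most $\kappa$.
\end{corollary}

\begin{proof}
Let $\Sigma$ consist of the symbols that occur in the set, and apply Fact \ref{los-fact} and Prop.~\ref{los-prop}. Any other symbols may be interpreted arbitrarily.
\end{proof}

\subsection{Deciding satisfiability}

We use the fact that satisfiability in $\FO^2$, with equality, is \NEXP-complete \cite{gkv}.

\begin{proposition}\label{dec-prop}
Satisfiability in $\LQ$ is \NEXP-complete.
\end{proposition}

\begin{proof}
Hardness is inherited from $\FO^2$. For the upper bound, let $\varphi$ be a sentence and $\Phi$ the set of its subformulas. Since $\Phi$ is finite, each quasi-model for $\Phi$ has finitely many kings. So (C3) always holds. We claim that $\varphi$ is satisfiable iff $N\models\varphi^J$ for some quasi-model $(N,J)$ satisfying (C1) and (C2).

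The implication from right to left is Cor.~\ref{real-cor}. Conversely, let $N\models\varphi$ and let $J$ consist of the matrices $\varepsilon$ with $\varepsilon^N\in\Q$. Then $\psi$ and $\psi^J$ define the same relation in $N$, for each $\psi\in\Phi$. Condition (C1) follows from Lemma \ref{finite-lem} and (C3). If $r_\delta=r_\varepsilon$, then $E_\delta$ and $E_\varepsilon$ coincide outside the finite set of kings. So (C2) also follows from Lemma \ref{finite-lem}.

For a fixed $J$, the set $Y$ is defined by the $\FO^2$ formula
\[
\exists y\Big(x\neq y\ \wedge\ \bigwedge_{\psi\in\Phi}\big(\exists y\,(x=y\wedge\psi^J)\leftrightarrow\exists x\,(x=y\wedge\psi^J)\big)\Big).
\]
Being a tournament is also expressible with two variables. Hence (C1) and (C2) are expressed by an $\FO^2$ sentence $\chi_J$, computable from $\varphi$ and $J$ in polynomial time. The algorithm guesses $J$ and tests $\varphi^J\wedge\chi_J$ for satisfiability.
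\end{proof}

\subsection{The failure of Lindstr\"om's theorems}

\begin{corollary}\label{main-cor}
The abstract logic $\LQ$ extends $\FO^2$ and is not contained in $\FO$. Nevertheless
\begin{enumerate}
\item it is compact for sets of sentences of any cardinality;
\item each satisfiable set of sentences over a countable signature has a countable model;
\item it is invariant under potential isomorphisms; and
\item it has an effective syntax and a decidable set of validities.
\end{enumerate}
Thus none of the hypotheses \textup{(L1)}, \textup{(L2)}, \textup{(L3)}, nor their conjunction, confines the extensions of $\FO^2$ to $\FO$. Moreover, there is no greatest extension of $\FO^2$ satisfying \textup{(L1)}.
\end{corollary}

\begin{proof}
The first statement follows from Ex.~\ref{logic-ex} and Prop.~\ref{nonfo-prop}. Items 1.\ and 2.\ follow from Cor.~\ref{compact-cor}, item 3.\ is Prop.~\ref{karp-prop}, and item 4.\ follows from Ex.~\ref{logic-ex} and Prop.~\ref{dec-prop}. A greatest extension satisfying (L1) would contain both $\FO$ and $\LQ$. It would therefore extend $\FO^3$ without being contained in $\FO$, contrary to the theorem of \cite{bcv} recalled in the Introduction.
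\end{proof}

\section{Conclusions}

Over binary signatures, three is the least number of variables from which Lindstr\"om's theorems recover first order logic. We obtained the counterexample by allowing the {\L}o\'s model to be an inflation of a quasi-model derived from the ultraproduct. The same construction gave compactness, small models and a decision procedure.

Our result concerns the classical hypotheses only. It says nothing about characterising $\FO^2$ itself by invariance under the two-pebble game. The logic $\LQ$ lacks that invariance, since the member of $\Q$ used in Prop.~\ref{nonfo-prop} is two-pebble equivalent to a $3$-cycle.

The quantifier $\Q$ was designed for this purpose, and it would be interesting to find a mathematically natural one with the same properties. We also leave open whether Lindstr\"om's theorems hold for extensions of two-variable logic with counting. There elements can no longer be duplicated one at a time.

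\end{document}
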